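\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FC}{\mathcal{C}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\bF}{\overline{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
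\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\fd}{fd}

\title[General representations of fusion quivers]{General representations of fusion quivers and noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias and Heng showed that the Frobenius--Perron dimensions of the edge labels decide whether a fusion quiver has finite type. We show that the same numbers govern the general representations of every acyclic fusion quiver, wild ones included. Along Frobenius--Perron directions we determine the asymptotic subrepresentation polytopes, Harder--Narasimhan filtrations, semistable cones, and generic Hom and Ext. The answers are explicit in terms of the noncrossing partitions of the associated Coxeter group, which can be any Coxeter group of finite rank. They are otherwise independent of the fusion category, the module category and the field. We also obtain asymptotically sharp inequalities of Horn type which hold for every representation.
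\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Fusion quivers of infinite type}

Gabriel's theorem covers only a short list of quivers. For the wild ones there is no hope of listing the indecomposables, and one studies \emph{general} representations instead. Which subrepresentations must they have? When are they semistable? How many maps are there between them? These questions were answered by Kac \cite{Kac}, Schofield \cite{Sch}, King \cite{King} and Derksen--Weyman \cite{DW}. For star-shaped quivers they contain Horn's problem on the eigenvalues of sums of Hermitian matrices \cite{CBG}.

A \emph{fusion quiver} $Q$, as defined by Elias and Heng \cite{EH}, has its arrows $e$ labelled by objects $\Pi_e$ of a fusion category $\FC$. Let $\MC\neq 0$ be a finite semisimple module category over $\FC$. An object of $\Rep_\MC Q$ consists of objects $X_v\in\MC$ and morphisms $\Pi_e\otimes X_{s(e)}\to X_{t(e)}$. The numbers $\FPdim(\Pi_e)$ define a Coxeter group $W$, and the main theorem of \cite{EH} says that $\Rep_\MC Q$ has finite type exactly when $W$ is finite. Our subject is the role of $W$ for an arbitrary $Q$. We find that it answers all three of the questions above.

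\subsection{Main results}\label{sec:results}

Let $Q$ have no loops or oriented cycles. Number its vertices $1,\dots,n$ so that all arrows decrease the number. Let $\delta_{uv}$ be the total Frobenius--Perron dimension of the labels of the arrows $u\to v$. On $\RR^n$, with basis $\alpha_1,\dots,\alpha_n$, put
\begin{equation}\label{eq:euler}
\langle x,y\rangle=\sum_v x_vy_v-\sum_{u>v}\delta_{uv}x_uy_v,\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle ,
\end{equation}
and $s_\gamma(x)=x-(\gamma,x)\gamma$. The $s_{\alpha_v}$ generate $W$ as a Coxeter group \cite[\S6]{EH}. The orientation of $Q$ picks out the Coxeter element $c=s_{\alpha_1}\cdots s_{\alpha_n}$.

\begin{defn}\label{defn:splitting}
A \emph{$c$-sequence} is a sequence $(\gamma_1,\dots,\gamma_n)$ of positive roots such that $c=s_{\gamma_1}\cdots s_{\gamma_n}$. A \emph{noncrossing splitting} of $x\in\RR^n_{\ge0}$ is an expression $x=a+b$ with
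\[
a=\sum_{i\le k}r_i\gamma_i,\qquad b=\sum_{i>k}r_i\gamma_i,\qquad r_i\in\RR_{\ge0},
\]
for some $c$-sequence and some $0\le k\le n$. We write $\NC(x)$ for the closed convex hull of the vectors $a$ which occur.
\end{defn}

The name comes from the products $s_{\gamma_1}\cdots s_{\gamma_k}$, which are the noncrossing partitions of $(W,c)$.

Choose a Frobenius--Perron dimension function $w$ on $\MC$, normalized by $\sum_{L\in\Irr\MC}w(L)^2=1$ (see Example \ref{ex:unfolding}). A representation $X$ then has a real dimension vector $\fd X=(w(X_v))_v$. Let $\PC(X)\subset\RR^n$ be the convex hull of the vectors $\fd Y$ for all subrepresentations $Y\subseteq X$. A sequence of representations $X_m$ is \emph{general of type $x$} if each $X_m$ is general in its Grothendieck class, and each $L\in\Irr\MC$ occurs in $(X_m)_v$ with multiplicity $mx_vw(L)+o(m)$. Such sequences exist for all $x\in\RR^n_{\geq0}$, and they satisfy $\frac1m\fd X_m\to x$.

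\begin{thmx}[= Theorem \ref{thm:polytope}]\label{thm:A}
Every $X\in\Rep_\MC Q$ satisfies $\NC(\fd X)\subseteq\PC(X)$. If $X_m$ is general of type $x$, then $\frac1m\PC(X_m)$ converges to $\NC(x)$.
\end{thmx}

Thus the noncrossing partitions give inequalities for all representations, and asymptotically there are no others.

Let $\theta$ and $h$ be linear forms on $\RR^n$, with $h(\alpha_v)>0$ for all $v$. The slope $\mu=\theta/h$ defines Harder--Narasimhan filtrations in $\Rep_\MC Q$. Call $x\ne0$ \emph{semistable} if $\mu(a)\le\mu(x)$ for every noncrossing splitting $x=a+b$ with $a\neq0$.

\begin{thmx}[= Theorem \ref{thm:main} and Corollaries \ref{cor:formula}, \ref{cor:HN}]\label{thm:B}
Every nonzero $x\in\RR^n_{\ge0}$ can be written as $\sum r_i\gamma_i$, with $r_i\ge0$ and $(\gamma_i)$ a $c$-sequence, in such a way that the terms fall into consecutive groups whose sums $x^1,\dots,x^p$ are semistable of strictly decreasing slopes. The vectors $x^1,\dots,x^p$ are unique. For every $\MC$, they are the limiting Harder--Narasimhan type of general representations of type $x$.
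\end{thmx}

In \S\ref{sec:consequences} we deduce formulas for generic Hom and Ext, a criterion for solving the moment map equation, and a description of the closure of the set of slopes of semistable objects. All of them involve only the numbers $\delta_{uv}$.

\begin{ex}
Let $Q$ be $1\leftarrow2\leftarrow3$, where both labels have dimension $\tau=2\cos(\pi/5)$. They could be the nontrivial simple object of the Fibonacci category, or a fundamental representation of $U_q\mathfrak{sl}_3$ at $q=e^{i\pi/5}$. Here $W$ is the hyperbolic triangle group $(2,5,5)$. One of its infinitely many $c$-sequences is $(\alpha_2,\ \alpha_3,\ \alpha_1+\tau\alpha_2+\tau^2\alpha_3)$, and it shows that $(0,2-\tau,2-\tau)\in\NC(1,2,3)$.
\end{ex}

The statements about general representations have to be asymptotic, because the ratios of the numbers $w(L)$ are usually irrational. We do not determine which splittings are redundant in the definition of $\NC(x)$.

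\subsection{Proof strategy}

Unfolding identifies $\Rep_\MC Q$ with the representations of an ordinary quiver \cite[\S3]{EH}. Applying the classical theory to this quiver does not give the theorems. That theory produces noncrossing partitions of a larger Weyl group, which depends on $\MC$. It also proceeds by induction on an integral dimension vector, and such an induction need not end for a real one.

We use induction on $n$ instead, and we move the stability parameter. Suppose Theorem \ref{thm:B} holds for some $\theta$ for which $x$ is unstable. There are at most $n$ slopes, so two consecutive ones are far apart. This gap survives a perturbation of $\theta$ of a definite size, however complicated the $c$-sequence is. Each side of the gap lives in a perpendicular category, which we show is an unfolding of a smaller labelled quiver. The set of good parameters is therefore open and closed in the unstable region. That region is the complement of a convex cone, and it is connected when $n\ge3$. The case $n=2$ is done by hand.

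\subsection{Relation to previous work}

\begin{itemize}
\item \emph{Ordinary quivers.} When $\FC=\MC$ is the category of vector spaces and $x$ is integral, our results belong to the theory of Schofield \cite{Sch} and Derksen--Weyman \cite{DW}. The closest precedent for Theorem \ref{thm:B} is the refinement of Schur sequences to exceptional sequences in \cite{DW}, which we do not use. The link between exceptional sequences and noncrossing partitions is due to Ingalls--Thomas \cite{IT} and Igusa--Schiffler \cite{IS}.
\item \emph{Coxeter and fusion quivers.} The papers \cite{Hen,EH} treat finite type. The blocks of \S\ref{sec:blocks} are modelled on their unfolding of a reflection into a product of commuting reflections.
\item \emph{Equivariant stability.} Dell, Heng and Licata \cite{DHL} study fusion-equivariant stability conditions. They identify those of a separated McKay quiver of a finite group with the stability conditions of a Kronecker quiver, using a Morita duality. Our comparisons need no functor between the two categories.
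\item \emph{Real weights.} Cambrian fans \cite{RS}, non-integer quivers \cite{DT} and real $g$-fans \cite{AY} extend the combinatorics of \emph{rigid} representations beyond the crystallographic case. We also treat the imaginary directions.
\item \emph{Real dimensions.} That Horn's inequalities hold in finite von Neumann algebras \cite{BCDLT} is an earlier instance of the first assertion of Theorem \ref{thm:A} in a setting with real dimensions.
\end{itemize}

\section{Definitions and basic results}

The ground field is algebraically closed, of any characteristic. We write $\Ext$ for $\Ext^1$. Inequalities between vectors, or between linear forms, are meant coordinatewise.

\subsection{Models}

The induction passes to subcategories, so it is convenient to retain only the numerical features of unfolding.

\begin{defn}
Fix real numbers $\delta_{uv}\ge0$ for $n\ge u>v\ge1$. A \emph{model} of these numbers, of \emph{rank} $n$, is a finite quiver $K$ with vertex set $I=I_1\sqcup\dots\sqcup I_n$, together with unit vectors $w_v=(w_i)_{i\in I_v}$ having positive entries. We require that every arrow goes from some $I_u$ to some $I_v$ with $u>v$, and that the $I_u\times I_v$ matrix $A_{uv}$ counting these arrows satisfies
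\[
A_{uv}w_v=\delta_{uv}w_u,\qquad A_{uv}^{T}w_u=\delta_{uv}w_v .
\]
\end{defn}

\begin{ex}\label{ex:unfolding}
There is an additive function $w$ on the objects of $\MC$, positive on nonzero objects, with $w(C\otimes L)=\FPdim(C)w(L)$. Indeed, apply \cite[Proposition 3.4.4]{EGNO} to each indecomposable summand of $\MC$. Normalize $w$ as in \S\ref{sec:results}. By \cite[\S3]{EH}, $\Rep_\MC Q\simeq\Rep K$, where $I_v=\{v\}\times\Irr\MC$ and each $e\colon u\to v$ contributes $\dim\Hom(L',\Pi_e\otimes L)$ arrows $(u,L)\to(v,L')$. Put $w_{(v,L)}=w(L)$. The two equations above are the multiplicativity of $w$ for $\Pi_e$ and for its dual. So $K$ is a model.
\end{ex}

From now on $K$ is any model, and $\RR^n$ carries the forms \eqref{eq:euler}. We use the same symbols for the Euler form of $K$ on $\RR^I$ and for its symmetrization. Inside these forms we write $X$ for $\udim X$, so that $\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext(X,Y)$.

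For $x\in\RR^n$, $y\in\RR^I$ and a linear form $\theta$ on $\RR^n$, define
\[
\check x_i=x_vw_i\quad(i\in I_v),\qquad (\fd y)_v=\sum_{i\in I_v}w_iy_i,\qquad \check\theta=\theta\circ\fd .
\]
Put $\fd X=\fd(\udim X)$. The definition of a model gives
\begin{equation}\label{eq:adjoint}
\fd\check x=x,\qquad\langle\check x,y\rangle=\langle x,\fd y\rangle,\qquad\langle y,\check x\rangle=\langle\fd y,x\rangle .
\end{equation}
The opposite quiver $K^{\mathrm{op}}$, with the sets $I_v$ in reverse order, is again a model.

\subsection{The limiting support function}

For a linear form $\rho$ on $\RR^I$ and $d\in\NN^I$, set
\[
F(X,\rho)=\max_{Y\subseteq X}\rho(\udim Y),\qquad F(d,\rho)=\min_{\udim X=d}F(X,\rho).
\]
Having a subrepresentation of a given dimension vector is a closed condition. So on a dense open set of representations of dimension $d$, the only dimension vectors of subrepresentations are those which occur for every representation. We call these representations \emph{general}. They attain the minimum for all $\rho$ at once. A sequence $X_m$ of them has \emph{type} $x$ if $\frac1m\udim X_m\to\check x$.

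\begin{lem}\label{lem:limit}
If $d_m/m\to y\in\RR^I_{\ge0}$, then $F(d_m,\rho)/m$ converges to a number $\bF(y,\rho)$ depending only on $y$ and $\rho$. The function $\bF$ is continuous, and it is subadditive and positively homogeneous in each variable. Moreover $\bF(\udim X,\rho)\le F(X,\rho)$ for all $X$, and
\begin{equation}\label{eq:monotone}
\bF(y,\rho)\ge\max(0,\rho(y)),\qquad
0\le\bF(y,\rho')-\bF(y,\rho)\le(\rho'-\rho)(y)\ \text{ if }\rho\le\rho'.
\end{equation}
\end{lem}

\begin{proof}
We have $F(X\oplus X',\rho)=F(X,\rho)+F(X',\rho)$, so $F(d,\rho)$ is subadditive in $d$. In particular $F(d+e_i,\rho)\le F(d,\rho)+\|\rho\|_\infty$.

Let $P$ be the number of paths in $K$. Given a representation of dimension $d+e_i$, divide by the subrepresentation generated by one nonzero vector at $i$. That subrepresentation has dimension at most $P$. Adding simple summands, we reach dimension $d$. Hence $F(d,\rho)\le F(d+e_i,\rho)+2P\|\rho\|_\infty$, and $F$ is Lipschitz in $d$.

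By Fekete's lemma, $F(md,\rho)/m$ converges to its infimum. The Lipschitz bound extends this limit from rational to real vectors and gives the stated convergence. The other assertions pass to the limit from $F$.
\end{proof}

Our aim is to compute
\[
f(x,\theta)=f_K(x,\theta):=\bF(\check x,\check\theta).
\]
Vector space duality exchanges subrepresentations and quotients, so
\begin{equation}\label{eq:dual}
f_{K^{\mathrm{op}}}(x,-\theta)=f_K(x,\theta)-\theta(x).
\end{equation}

\subsection{Slopes}

Fix linear forms $\theta$ and $h$ with all $h(\alpha_v)>0$. For nonzero $x\ge0$ put $\mu(x)=\theta(x)/h(x)$ and
\begin{align*}
\mu^+(x)&=\min\{s: f(x,\theta-sh)=0\},\\
\mu^-(x)&=\max\{s: f(x,\theta-sh)=(\theta-sh)(x)\}.
\end{align*}
By \eqref{eq:monotone}, the first equation holds for all $s\ge\mu^+(x)$, the second holds for all $s\le\mu^-(x)$, and $\mu^-\le\mu\le\mu^+$. Also by \eqref{eq:monotone},
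\begin{equation}\label{eq:lip}
-\varepsilon h\le\theta-\theta'\le\varepsilon h\quad\Longrightarrow\quad|\mu_\theta^\pm(x)-\mu_{\theta'}^\pm(x)|\le\varepsilon .
\end{equation}
It is essential that this bound does not depend on $x$.

We call $x$ \emph{$K$-semistable} if $f(x,\theta-\mu(x)h)=0$. In that case \eqref{eq:monotone} gives
\begin{equation}\label{eq:ss}
f(x,\theta-sh)=\max\bigl(0,(\theta-sh)(x)\bigr)\quad\text{for all }s.
\end{equation}
So $x$ is $K$-semistable if and only if $\mu^+(x)=\mu^-(x)$. We will see in Corollary \ref{cor:formula} that this agrees with the notion of semistability in \S\ref{sec:results}.

\section{Blocks of exceptional representations}\label{sec:blocks}

\subsection{Exceptional sequences}

A representation $E$ of $K$ is \emph{exceptional} if it is indecomposable and $\Ext(E,E)=0$. Our convention is that a sequence $(E_1,\dots,E_N)$ of these is \emph{exceptional} if $\Hom(E_i,E_j)=\Ext(E_i,E_j)=0$ for $i<j$. It is \emph{complete} if $N=|I|$, and then its dimension vectors form a basis of $\RR^I$. It \emph{generates} the smallest full subcategory which contains it and is closed under kernels, cokernels and extensions. We use the following standard facts; see \cite{CB1,Rin} for the first three.

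\begin{enumerate}
\item[(E1)] An adjacent pair $(E,G)$ can be replaced by $(G,E')$ with $\udim E'=\pm(\udim E-(E,G)\udim G)$, or by $(G',E)$ with $\udim G'=\pm(\udim G-(E,G)\udim E)$. The new sequence is exceptional and generates the same subcategory. An exceptional representation is determined by its dimension vector, which is a real root of $K$.
\item[(E2)] The subcategory generated by an exceptional sequence of length $N$ is equivalent to the representations of an acyclic quiver with $N$ vertices. If there are no nonzero maps between distinct members, then the members are its simple objects.
\item[(E3)] Cut a complete exceptional sequence into an initial and a final part, generating $\WC$ and $\WC'$. Then $\WC$ consists of all $X$ with $\Hom(X,\WC')=\Ext(X,\WC')=0$.
\item[(E4)] If $E$ and $G$ are indecomposable and $\Ext(E,G)=0$, then every nonzero map $G\to E$ is injective or surjective \cite[Lemma 4.1]{HR}.
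\item[(E5)] If $\Ext(A,B)=0$, then every representation of dimension $\udim A+\udim B$ has a subrepresentation of dimension $\udim A$ \cite{Sch,CB2}.
\end{enumerate}

Apply (E5) to direct sums of members of an exceptional sequence and pass to the limit. For real $y_j\ge0$ and any $k$, this gives
\begin{equation}\label{eq:lower}
\bF\Bigl(\sum_jy_j\udim E_j,\ \rho\Bigr)\ge\rho\Bigl(\sum_{j\le k}y_j\udim E_j\Bigr).
\end{equation}

\subsection{Mutation of blocks}

\begin{defn}
A \emph{block} with vector $\gamma\in\RR^n$ is a set $\EC$ of exceptional representations, with no Hom or Ext between distinct members, together with weights $w_E>0$ such that
\[
\sum_{E\in\EC}w_E^2=1,\qquad\sum_{E\in\EC}w_E\,\udim E=\check\gamma,\qquad\fd E=w_E\gamma\quad(E\in\EC).
\]
A \emph{block sequence} is a sequence of blocks whose concatenation is an exceptional sequence.
\end{defn}

For instance, the simple representations at the vertices of $I_v$ form a block with vector $\alpha_v$. These $n$ blocks form a complete block sequence.

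A \emph{mutation} of a sequence of vectors replaces an adjacent pair $(\gamma,\gamma')$ by $(\gamma',\pm s_{\gamma'}\gamma)$ or by $(\pm s_\gamma\gamma',\gamma)$. The sign is chosen to make the new vector nonnegative.

\begin{lem}\label{lem:mutation}
For the vectors of a block sequence such a sign always exists. The mutated vectors belong to a block sequence with the same weights which generates the same subcategory.
\end{lem}

\begin{proof}
Let $(\EC,\GC)$ be adjacent blocks with vectors $(\gamma,\gamma')$. Let
\[
s_\GC(y)=y-\sum_{G\in\GC}(y,G)\udim G
\]
be the product of the commuting reflections in the members of $\GC$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:intertwine}
\fd\circ s_\GC=s_{\gamma'}\circ\fd,\qquad s_\GC(\check x)=(s_{\gamma'}x)^{\vee},
\end{equation}
where $(-)^\vee$ is the map $x\mapsto\check x$. Use (E1) to move each $E\in\EC$ past $\GC$. It becomes the exceptional representation $E'$ with $\udim E'=\pm s_\GC(\udim E)$. The order on $\EC$ was arbitrary, so there is no Hom or Ext between distinct $E'$. The vector $\fd E'=\pm w_Es_{\gamma'}\gamma$ is nonnegative and nonzero, so the sign is the same for all $E$. Now \eqref{eq:intertwine} shows that the $E'$, with weights $w_E$, form a block with vector $\pm s_{\gamma'}\gamma$. The other mutation is symmetric.
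\end{proof}

For an arbitrary model, we define a \emph{$c$-sequence} to be a sequence obtained from $(\alpha_1,\dots,\alpha_n)$ by mutations. This agrees with Definition \ref{defn:splitting}. Indeed, in any Coxeter group of rank $n$, Hurwitz moves act transitively on the factorizations of a Coxeter element into $n$ reflections \cite[Theorem 1.4]{IS}; see also \cite{BDSW}.

By Lemma \ref{lem:mutation}, every $c$-sequence comes from a complete block sequence. So \eqref{eq:lower} gives
\begin{equation}\label{eq:split}
f(x,\theta)\ge\theta(a)\quad\text{for every noncrossing splitting }x=a+b.
\end{equation}

\begin{rem}\label{rem:zero}
Suppose $x=\sum r_i\gamma_i$ and $r_j=0$. Mutations can move the $j$-th entry to any position while leaving the other vectors, their order and their coefficients unchanged.
\end{rem}

\subsection{Reduced block sequences}

Call a block sequence \emph{reduced} if there are no nonzero maps between distinct members. The next proof adapts Ringel's reduction of exceptional sequences \cite{Rin}.

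\begin{prop}\label{prop:reduce}
Every block sequence can be mutated to a reduced one.
\end{prop}

\begin{proof}
Choose a sequence $(\EC_i)$ in the mutation class, with vectors $\gamma_i$, for which $\sum h(\gamma_i)$ is minimal. This is possible, because the weights are fixed and a bound on $h(\gamma_i)$ bounds the dimensions of the members of $\EC_i$.

Suppose there is a nonzero map $G\to E$ with $E\in\EC_i$, $G\in\EC_j$ and $i<j$. Take $j-i$ minimal. By (E4) and duality we may assume that the map is surjective. For $G'\in\EC_t$ with $i<t\le j$ we have $\Ext(G',G)=0$, and hence $\Ext(G',E)=0$. Therefore
\[
w_E(\gamma_t,\gamma_i)=\langle\check\gamma_t,E\rangle=\sum_{G'\in\EC_t}w_{G'}\dim\Hom(G',E).
\]
This is zero for $i<t<j$ and positive for $t=j$. So we can make the two blocks adjacent without changing any vector.

Rename their vectors $\beta_0=\gamma_i$ and $\beta_1=\gamma_j$, and put $\kappa=(\beta_0,\beta_1)>0$. Define $\beta_k$ for all $k\in\mathbb Z$ by $\beta_{k+1}+\beta_{k-1}=\kappa\beta_k$. Up to sign, these are the vectors obtained by mutating the pair repeatedly. Put $h_k=h(\beta_k)$. Minimality gives $|h_2|\ge h_0$ and $|h_{-1}|\ge h_1$, that is,
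\[
\kappa h_1\ge2h_0,\qquad\kappa h_0\ge2h_1 .
\]
Thus $\kappa\ge2$. The differences $D_k=h_{k+1}-h_{k-1}$ satisfy the same recursion as the $\beta_k$, and $D_0\le0\le D_1$. It follows that $D_k\ge0$ for $k\ge1$ and $D_k\le0$ for $k\le0$. So all $h_k$ are positive, and each $\beta_k$ is itself the vector of a block. These vectors are pairwise non-proportional, since $\kappa\ge2$.

We have $s_{\beta_0}\beta_k=-\beta_{-k}$. Let $\EC$ be the block with vector $\beta_0$. By \eqref{eq:intertwine}, $s_\EC$ sends infinitely many positive real roots of $K$ to negative ones. No element of the Weyl group of $K$ does this.
\end{proof}

\begin{lem}\label{lem:submodel}
A reduced block sequence with vectors $\gamma_1,\dots,\gamma_k$ generates a subcategory equivalent to $\Rep K'$, where $K'$ is a model of the numbers $-\langle\gamma_u,\gamma_v\rangle$. Under $\alpha_v\mapsto\gamma_v$, its Euler form and its maps $\fd$ and $x\mapsto\check x$ are the restrictions of those of $K$.
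\end{lem}

\begin{proof}
By (E2), the vertices of $K'$ are the members of the blocks, and there are $-\langle E,G\rangle$ arrows from $E$ to $G\neq E$. Give them the weights $w_E$. For $E\in\EC_u$ and $u>v$, equation \eqref{eq:adjoint} gives
\[
-\sum_{G\in\EC_v}\langle E,G\rangle w_G=-\langle E,\check\gamma_v\rangle=-\langle\gamma_u,\gamma_v\rangle w_E .
\]
The transposed equation is proved in the same way. The last assertion is the definition of a block.
\end{proof}

Mutations in $K'$ are therefore mutations in $K$. Note also that, after the reduction in Proposition \ref{prop:reduce}, each old vector is a nonnegative combination of the new ones. To see this, apply $\fd$ to a composition series in $\Rep K'$ of a member of the old block.

\subsection{Restriction to one side of a gap}

An object of $\Rep K'$ can be semistable there and unstable in $\Rep K$. The following lemma rules this out, asymptotically, when the complementary blocks carry a vector of smaller slopes.

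\begin{lem}\label{lem:restrict}
Take a complete block sequence with vectors $\gamma_1,\dots,\gamma_n$, and let $0<k<n$.
\begin{enumerate}
\item Suppose the first $k$ blocks are reduced, with model $K'$. Let $b=\sum_{i>k}r_i\gamma_i$ with all $r_i>0$. If $s>\mu^+(b)$, then $f_K(y,\theta-sh)\le f_{K'}(y,\theta-sh)$ for all $y$ in the cone spanned by $\gamma_1,\dots,\gamma_k$.
\item Suppose the last $n-k$ blocks are reduced, with model $K'$. Let $a=\sum_{i\le k}r_i\gamma_i$ with all $r_i>0$. If $s<\mu^-(a)$, then the same inequality holds for all $y$ in the cone spanned by $\gamma_{k+1},\dots,\gamma_n$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:dual}, (2) is (1) for $K^{\mathrm{op}}$. We prove (1). Let $\WC\simeq\Rep K'$ and $\WC'$ be generated by the two parts of the sequence. Put $\rho=\check\theta-s\check h$ and $\varepsilon=s-\mu^+(b)>0$. Let $A_m\in\WC$ be general of type $y$ for $K'$, and let $B_m$ be general of type $b$ for $K$. Then $F(B_m,\rho+\varepsilon\check h)=o(m)$.

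Let $Y_m\subseteq A_m$ maximize $\rho$ among all subrepresentations in $\Rep K$. It suffices to find $Z_m\subseteq Y_m$ which lies in $\WC$ and has codimension $o(m)$.

By maximality, $\rho$ is nonnegative on quotients of $Y_m$. Let $T_m\subseteq B_m$ be the sum of the images of all maps $Y_m\to B_m$. It is filtered by quotients of $Y_m$, so
\[
\varepsilon\check h(\udim T_m)\le(\rho+\varepsilon\check h)(\udim T_m)\le o(m).
\]
Thus $\langle Y_m,B_m\rangle\le\dim Y_m\cdot\dim T_m=o(m^2)$, and hence $\langle Y_m,\check b\rangle\le o(m)$.

For $E\in\WC'$ we have $\Ext(A_m,E)=0$. The category is hereditary, so $\Ext(Y,E)=0$ and $\langle Y,E\rangle\ge0$ for every $Y\subseteq A_m$. Now $\check b$ is a combination of the dimension vectors of all members $E$ of the last $n-k$ blocks, with strictly positive coefficients. It follows that $\langle Y_m,E\rangle=o(m)$ for each of them. These dimension vectors span the Grothendieck group of $\WC'$. So $\langle Y_m,J\rangle=o(m)$, where $J$ is a fixed projective generator of $\WC'$.

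Suppose $Y\subseteq Y_m$ has a nonzero map to $J$, with image $U$. From $\Ext(J,J)=0$ we get $\Ext(U,J)=0$, so $\langle U,J\rangle\ge1$. Replacing $Y$ by the kernel lowers the nonnegative integer $\langle Y,J\rangle$, and lowers $\dim Y$ by at most $\dim J$. Starting from $Y_m$, after $o(m)$ steps we reach $Z_m$ with $\Hom(Z_m,J)=\Ext(Z_m,J)=0$. Every object of $\WC'$ has a two-term resolution by summands of powers of $J$. So $Z_m\in\WC$ by (E3).
\end{proof}

\section{Two vertices}

We first name the structure that we are looking for.

\begin{defn}
A \emph{noncrossing decomposition} of a nonzero $x\ge0$, for $(K,\theta,h)$, consists of a $c$-sequence, an expression $x=\sum r_i\gamma_i$ with $r_i\ge0$, and a division of its terms into consecutive groups. The sums $x^1,\dots,x^p$ of the groups must be nonzero and $K$-semistable, with $\mu(x^1)>\dots>\mu(x^p)$.
\end{defn}

If $x$ is $K$-semistable, it has such a decomposition with $p=1$. Any noncrossing decomposition gives
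\begin{equation}\label{eq:value}
f(x,\theta-sh)=\sum_{k=1}^p\max\bigl(0,(\theta-sh)(x^k)\bigr).
\end{equation}
Here $\le$ follows from subadditivity and \eqref{eq:ss}, and $\ge$ follows from \eqref{eq:split}. In particular $\mu^+(x)=\mu(x^1)$ and $\mu^-(x)=\mu(x^p)$.

\begin{prop}\label{prop:ranktwo}
Noncrossing decompositions exist when $n\le2$.
\end{prop}

\begin{proof}
A positive multiple of $\alpha_v$ is always $K$-semistable. This settles $n=1$, and also $n=2$ when $\mu(\alpha_1)>\mu(\alpha_2)$. If the two slopes are equal, then every $x$ is $K$-semistable. So let $\mu(\alpha_1)<\mu(\alpha_2)$, and write $\delta=\delta_{21}$.

The form $\theta-\mu(x)h$ is a positive multiple of $\theta_x(z)=x_1z_2-x_2z_1$. Call $x$ \emph{good} if $f(x,\theta_x)=0$, which is to say that $x$ is $K$-semistable. By \eqref{eq:dual}, $x$ is good for $K$ if and only if it is good for $K^{\mathrm{op}}$, where source and sink are exchanged.

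\emph{Step 1: if $x$ is good and $x_2>0$, then $s_{\alpha_1}x$ is good.} Let $X_m$ be general of type $x$. Evaluating $\check\theta_x$ on the subrepresentation generated at the sources shows that the maps $\bigoplus_{i\to j}(X_m)_i\to(X_m)_j$ have cokernels of dimension $o(m)$. Replace each space at a sink by the kernel of this map. We obtain representations $X_m^+$ of $K^{\mathrm{op}}$ with $\frac1m\udim X_m^+\to(s_{\alpha_1}x)^\vee$.

Given $Y\subseteq X^+_m$, let $Y'\subseteq X_m$ be generated by the $Y_i$ with $i\in I_2$. For $j\in I_1$ we have $\dim Y'_j\le\sum_{i\to j}\dim Y_i-\dim Y_j$. Since $\theta_x(\alpha_1)<0$, this gives
\[
\theta_x(s_{\alpha_1}\fd Y)\le\theta_x(\fd Y')\le F(X_m,\check\theta_x)=o(m).
\]
The form $\theta_x\circ s_{\alpha_1}$ vanishes on $s_{\alpha_1}x$ and is positive on the new source $\alpha_1$. So $s_{\alpha_1}x$ is good for $K^{\mathrm{op}}$, and hence for $K$. By symmetry, $s_{\alpha_2}x$ is good whenever $x$ is good and $x_1>0$.

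\emph{Step 2: if $2x_1\le\delta x_2$ and $2x_2\le\delta x_1$, then $x$ is good.} This is a form of Kac's estimate on the fundamental region \cite{Kac}. A subrepresentation $Y$ of a general $X$ satisfies $\langle Y,X/Y\rangle\ge0$. Indeed, this number is the dimension of the variety of pairs $Y\subseteq X$ minus that of the space of all $X$.

So any limit $z$ of vectors $\frac1m\udim Y_m$, with $Y_m\subseteq X_m$, satisfies $\langle z,\check x-z\rangle\ge0$. Write $z_i=t_i\check x_i$ with $0\le t_i\le1$. At each vertex $i$, the number $\delta w_i^2$ is the sum of $w_iw_j$ over the arrows joining $i$ to a vertex $j$. Summing over arrows, we find
\begin{align*}
0\le\frac{\langle z,\check x-z\rangle}{x_1x_2}
&=\sum_{i\to j}w_iw_j\Bigl(\frac{x_2}{\delta x_1}t_i(1-t_i)+\frac{x_1}{\delta x_2}t_j(1-t_j)-t_i(1-t_j)\Bigr)\\
&\le\frac12\sum_{i\to j}w_iw_j\bigl(t_j-t_i-(t_i-t_j)^2\bigr)\le-\frac{\delta}{2x_1x_2}\check\theta_x(z).
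\end{align*}
Hence $\check\theta_x(z)\le0$, as required.

\emph{Step 3: covering the quadrant.} By Step 1, all positive roots of the dihedral group are good. A vector $x\ge0$ with $\langle x,x\rangle<0$ is a translate under this group of a vector as in Step 2. An isotropic one is a limit of such vectors if $\delta>2$, and is covered by Step 2 if $\delta=2$. So every nonzero $x\geq 0$ with $\langle x,x\rangle\le0$ is good.

Define $[0]=0$, $[1]=1$ and $[k+1]=\delta[k]-[k-1]$. Put
\[
\beta_k=[k-1]\alpha_1+[k]\alpha_2,\qquad\beta_k'=[k]\alpha_1+[k-1]\alpha_2 .
\]
Mutating $(\alpha_1,\alpha_2)$ in the two directions gives the $c$-sequences $(\beta_k,\beta_{k+1})$ and $(\beta'_{k+1},\beta'_k)$. Here $k\ge1$ if $\delta\ge2$. If $\delta<2$, then $\delta=2\cos(\pi/l)$ because $\delta$ is the norm of an integer matrix, and we take $1\le k<l$. In each of these pairs the first root has the larger slope. The cones that they span cover all $x\geq0$ with $\langle x,x\rangle>0$, and so provide the remaining decompositions.
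\end{proof}

\section{The decomposition theorem}

\subsection{Existence}

\begin{thm}\label{thm:main}
For every model $K$ and all $\theta$ and $h$, every nonzero $x\in\RR^n_{\ge0}$ has a noncrossing decomposition.
\end{thm}

We argue by induction on $n$, for all models at once. By Proposition \ref{prop:ranktwo}, we may assume that $n\ge3$ and that the theorem holds in smaller rank. The next lemma is proved under this hypothesis.

\begin{lem}\label{lem:glue}
Let $x=a+b$ be a noncrossing splitting with $a,b\ne0$ and $\mu^-(a)>\mu^+(b)$. Then $x$ has a noncrossing decomposition.
\end{lem}

\begin{proof}
The splitting cuts a $c$-sequence into a left part and a right part. By Remark \ref{rem:zero}, move all entries of the right part with coefficient zero into the left part. Then reduce the left part by Proposition \ref{prop:reduce}. It gives a model $K'$ of rank less than $n$, whose positive cone contains $a$. By induction, $a$ has a noncrossing decomposition $a^1,\dots,a^p$ for $K'$ and the restrictions of $\theta$ and $h$. It is realized by further mutations of the left part.

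The expression $a=(a-a^p)+a^p$ is a noncrossing splitting for $K$. Taking $s=\mu^-(a)$, inequality \eqref{eq:split} gives $(\theta-sh)(a)\ge(\theta-sh)(a-a^p)$. Thus
\[
\mu(a^k)\ge\mu(a^p)\ge\mu^-(a)>\mu^+(b)\quad\text{for all }k.
\]
Lemma \ref{lem:restrict}(1), with $y=a^k$ and $s=\mu(a^k)$, now shows that $a^k$ is $K$-semistable.

Next take the $c$-sequence which exhibits $a^1,\dots,a^p$, and move all entries of its left part with coefficient zero into the right part. This does not disturb the $a^k$. Reduce the right part, which has length less than $n$. By induction, $b$ has a noncrossing decomposition $b^1,\dots,b^q$ for the resulting model. By \eqref{eq:split} we have $\mu(b^1)\le\mu^+(b)<\mu^-(a)$. So each $b^k$ is $K$-semistable by Lemma \ref{lem:restrict}(2). Then $a^1,\dots,a^p,b^1,\dots,b^q$ is a noncrossing decomposition of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
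Suppose first that some $x_v$ is zero. Deleting $I_v$ gives a model of smaller rank, and does not change $f$ on vectors which vanish at $v$. Move $\alpha_v$ to the end by Remark \ref{rem:zero} and apply induction.

Now let all $x_v$ be positive. Fix $x$ and $h$, and let $\theta$ vary. The function
\[
g(\theta)=\mu^+_\theta(x)-\mu_\theta^-(x)
\]
is continuous by \eqref{eq:lip}. Where it vanishes, $x$ is $K$-semistable and there is nothing to prove. Let $\Omega=\{\theta:g(\theta)>0\}$, and let $\Omega_0\subseteq\Omega$ be the set where $x$ has a noncrossing decomposition.

\emph{The set $\Omega$ is connected.} It is invariant under adding multiples of $h$, so consider its intersection with the hyperplane $\theta(x)=0$. This hyperplane has dimension $n-1\ge2$. The complement of $\Omega$ in it is the closed convex cone $\{\theta:f(x,\theta)=0\}$. By \eqref{eq:split}, this cone satisfies the $n-1$ independent inequalities
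\[
\theta(x_1\alpha_1+\dots+x_k\alpha_k)\le0\qquad(1\le k<n),
\]
so it contains no line. In dimension at least two, the complement of such a cone is connected.

\emph{The set $\Omega_0$ is nonempty.} If $\mu(\alpha_1)>\dots>\mu(\alpha_n)$, then $x_1\alpha_1,\dots,x_n\alpha_n$ is a noncrossing decomposition.

\emph{The set $\Omega_0$ is open and closed in $\Omega$.} Let $\theta'\in\Omega_0$, with decomposition $x^1,\dots,x^p$, and put $\varepsilon=g(\theta')/2n$. We claim that every $\theta$ with $-\varepsilon h\le\theta-\theta'\le\varepsilon h$ lies in $\Omega_0$. This suffices, because $g$ is continuous and positive on $\Omega$.

Such a $\theta$ lies in $\Omega$ by \eqref{eq:lip}. The $\theta'$-slopes of $x^1$ and $x^p$ differ by $g(\theta')$, and $p\le n$. So $\mu_{\theta'}(x^k)-\mu_{\theta'}(x^{k+1})>2\varepsilon$ for some $k$. Put $a=x^1+\dots+x^k$ and $b=x-a$. Subadditivity and \eqref{eq:ss} give
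\[
\mu^-_{\theta'}(a)\ge\mu_{\theta'}(x^k),\qquad\mu^+_{\theta'}(b)\le\mu_{\theta'}(x^{k+1}).
\]
By \eqref{eq:lip} we still have $\mu^-_\theta(a)>\mu^+_\theta(b)$. Lemma \ref{lem:glue} proves the claim.

Therefore $\Omega_0=\Omega$.
\end{proof}

\subsection{Independence of the model}

\begin{cor}\label{cor:formula}
For every model $K$,
\[
f_K(x,\theta)=\max\{\theta(a): x=a+b\text{ is a noncrossing splitting}\},
\]
and the maximum is attained. In particular $f_K$ depends only on the numbers $\delta_{uv}$, and $K$-semistability is semistability in the sense of \S\ref{sec:results}.
\end{cor}

\begin{proof}
One inequality is \eqref{eq:split}. For the other, take a noncrossing decomposition and let $a$ be the sum of its terms of positive slope. Then $f(x,\theta)=\theta(a)$ by \eqref{eq:value}.
\end{proof}

Write $X^{>s}$ for the step of the Harder--Narasimhan filtration of $X$ made up of the factors of slope greater than $s$.

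\begin{cor}\label{cor:HN}
Let $x^1,\dots,x^p$ be a noncrossing decomposition of $x$, and let $X_m$ be general of type $x$. Let $s$ differ from all $\mu(x^k)$, and let $a$ be the sum of the $x^k$ of slope greater than $s$. Then $\frac1m\udim X_m^{>s}\to\check a$. In particular, $x^1,\dots,x^p$ are unique.
\end{cor}

\begin{proof}
Put $b=x-a$ and $\rho_0=\check\theta-s\check h$. Let $z$ be a limit point of $\frac1m\udim X_m^{>s}$. The subrepresentation $X_m^{>s}$ maximizes $\rho_0$, so $\rho_0(z)=\rho_0(\check a)$ by \eqref{eq:value}.

For every form $\rho$ on $\RR^I$ close to $\rho_0$, \eqref{eq:monotone} and \eqref{eq:ss} give $\bF(\check a,\rho)=\rho(\check a)$ and $\bF(\check b,\rho)=0$. Hence $\rho(z)\le\bF(\check x,\rho)\le\rho(\check a)$. A linear function with a local maximum is constant, so $z=\check a$.
\end{proof}

The last step removes the hypothesis that the dimension vector lies near a vector of the form $\check x$.

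\begin{thm}\label{thm:polytope}
Every representation $X$ of a model satisfies $\NC(\fd X)\subseteq\PC(X)$. If $X_m$ is general of type $x$, then $\frac1m\PC(X_m)\to\NC(x)$ in the Hausdorff metric.
\end{thm}

\begin{proof}
The support function of $\PC(X)$ is $\theta\mapsto F(X,\check\theta)$. That of $\NC(x)$ is $f(x,-)$, by Corollary \ref{cor:formula}. Pointwise convergence of support functions gives the second assertion. For the first, by Lemma \ref{lem:limit} it is enough to prove
\[
\bF(y,\check\theta)\ge f(\fd y,\theta)\qquad\text{for all }y\in\RR^I_{\ge0}.
\]
Both sides are continuous in $y$. So we may assume that $x=\fd y$ avoids the countably many hyperplanes spanned by $n-1$ members of a $c$-sequence.

Choose a $c$-sequence $(\gamma_i)$ and a cut $k$ which attain the maximum in Corollary \ref{cor:formula}, and realize the sequence by blocks. All coefficients $r_i$ of $x$ are then positive. Let $\pi$ be the projection of $\RR^n$ onto the span of $\gamma_1,\dots,\gamma_k$ along the other $\gamma_i$, and put $\ell=\theta\circ\pi\circ\fd$.

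Every $y'$ close to $\check x$ is a positive combination of the dimension vectors of the members of the blocks. So $\bF(y',\check\theta)\ge\ell(y')$ by \eqref{eq:lower}, with equality at $y'=\check x$. The convex function $\bF(-,\check\theta)-\ell$ thus has a local minimum $0$ at $\check x$, and hence is nonnegative everywhere. Finally, $\ell(y)=\theta(\pi x)=f(x,\theta)$.
\end{proof}

With Example \ref{ex:unfolding}, this completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{Consequences}\label{sec:consequences}

We return to a fusion quiver $Q$ and a module category $\MC$, with unfolding $K$.

\subsection{Generic Hom and Ext}

\begin{cor}
Let $X_m$ and $Y_m$ be general of types $x$ and $y$, with each pair chosen so that $\dim\Ext(X_m,Y_m)$ takes its generic value. Then
\[
\lim_{m}\frac{\dim\Ext(X_m,Y_m)}{m^2}=\max_{x=a+b}\bigl(-\langle a,y\rangle\bigr),\qquad
\lim_{m}\frac{\dim\Hom(X_m,Y_m)}{m^2}=\max_{x=a+b}\langle b,y\rangle ,
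\]
where the maxima run over the noncrossing splittings of $x$.
\end{cor}

\begin{proof}
Schofield's formula \cite[Theorem 5.4]{Sch}, which holds in all characteristics \cite{CB2}, says that the generic dimension of $\Ext$ between dimension vectors $d$ and $d'$ is $F(d,-\langle-,d'\rangle)$. By \eqref{eq:adjoint} and Lemma \ref{lem:limit}, the first limit is $f(x,-\langle-,y\rangle)$. Apply Corollary \ref{cor:formula}, and add $\langle x,y\rangle$ to get the second.
\end{proof}

\subsection{Slopes of semistable objects}

\begin{cor}
If $X\in\Rep_\MC Q$ is semistable, then so is $\fd X$. The closure of the set of slopes of semistable objects of $\Rep_\MC Q$ is $\{\mu(x):x\text{ semistable}\}$. It therefore depends only on $\theta$, $h$ and the numbers $\delta_{uv}$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:polytope}. The displayed set is closed because $f$ is continuous. If $x$ is semistable, Corollary \ref{cor:HN} shows that general representations of type $x$ have Harder--Narasimhan factors with slopes arbitrarily close to $\mu(x)$.
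\end{proof}

\subsection{The moment map equation}

Work over $\mathbb C$. For a representation $X$ of $K$ on Hermitian spaces, with maps $X_e$, put
\[
M_i(X)=\sum_{s(e)=i}X_e^*X_e-\sum_{t(e)=i}X_eX_e^* .
\]
For ordinary star-shaped quivers, prescribing scalar values for the $M_i$ is Horn's problem \cite{CBG}. Let $\check\theta_i=\theta(\alpha_v)w_i$ for $i\in I_v$, and let $\|\cdot\|_1$ be the trace norm.

\begin{cor}
Let $x\in\RR^n_{\geq0}$ and $\theta(x)=0$. The following are equivalent.
\begin{enumerate}
\item There are Hermitian representations $X_m$ with $\frac1m\fd X_m\to x$ and
\[
\sum_i\|M_i(X_m)-\check\theta_i\|_1=o(m).
\]
\item We have $\theta(a)\le0$ for every noncrossing splitting $x=a+b$.
\end{enumerate}
\end{cor}

\begin{proof}
If $p_i$ are the orthogonal projections onto a subrepresentation, then
\[
\sum_i\operatorname{Tr}(p_iM_i)=-\sum_e\|p_{t(e)}X_e(1-p_{s(e)})\|_2^2\le0 .
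\]
So $F(X,\check\theta)\le\sum_i\|M_i(X)-\check\theta_i\|_1$. Given (1), Theorem \ref{thm:polytope} yields $f(\fd X_m,\theta)=o(m)$. Hence $f(x,\theta)=0$, which is (2).

Given (2), let $X_m$ be general of type $x$, so that $F(X_m,\check\theta)=o(m)$. Refine its Harder--Narasimhan filtration to one with stable factors. A stable factor $S$ of slope $s$ has a Hermitian structure with $M_i(S)=\check\theta_i-s\check h_i$; see \cite{King}, and \cite{AG} for real parameters. For the direct sum of the factors, the error in (1) is
\[
\sum_S|\theta(\fd S)|=2F(X_m,\check\theta)-\theta(\fd X_m)=o(m).\qedhere
\]
\end{proof}

\subsection{Coxeter groups}

Every Coxeter system of finite rank, with any Coxeter element and its standard geometric representation, arises from a fusion quiver. One takes the labels of \cite{Hen} on the finite edges, and two copies of the unit object on the edges marked $\infty$. So Theorem \ref{thm:B} and the subadditivity of $f$ have the following consequence, in which no category appears.

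\begin{cor}
Let $c$ be a Coxeter element of a Coxeter group of rank $n$. Then $\NC(x+y)\subseteq\NC(x)+\NC(y)$ for all $x,y\in\RR^n_{\ge0}$. For each slope function, every nonzero $x\in\RR^n_{\geq0}$ is uniquely a sum of semistable vectors of strictly decreasing slopes which are nonnegative combinations of consecutive segments of a $c$-sequence.
\end{cor}

\end{document}
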